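\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Counterexample to Tverberg's Divisibility Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set in $\R^d$ is $(r,k)$-divisible if it can be split into $r$ parts whose convex hulls meet in a set of dimension at least $k$. In 1968, Tverberg proved that any $2d(r-1)+2$ points are $(r,1)$-divisible. He conjectured that they are $(r,k)$-divisible as long as no flat of dimension $q<k$ contains more than $2q(r-1)+1$ of them. We disprove this conjecture: the nine vertices and the centroid of a product of two triangles form a counterexample.

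For two parts, we show that the conjecture holds precisely when $k\le 3$, and that no change of its additive constants makes it true in general. For any number of parts, we prove the conjecture for $k\le2$, and we obtain its conclusion for all $k$ under a stricter bound on the flats.
\end{abstract}

\section{Introduction and Results}

Radon~\cite{Radon} showed in 1921 that $d+2$ points in $\R^d$ can always be split into two parts with intersecting convex hulls. By Tverberg's theorem~\cite{T66} of 1966, $(d+1)(r-1)+1$ points are enough for $r$ parts. Neither result says how large the intersection is. Following Reay~\cite{Reay}, we call a finite set $X\subset\R^d$ \emph{$(r,k)$-divisible} if it has a partition $X=X_1\cup\dots\cup X_r$ with
\[\dim\big(\conv X_1\cap\dots\cap\conv X_r\big)\ge k.\]

Reay proved that $(d+1)(r-1)+k+1$ sufficiently generic points are $(r,k)$-divisible, and he conjectured that ordinary general position is enough. Roudneff~\cite{Rou1,Rou2} confirmed this for $r\le4$ and in low dimensions. The surveys~\cite{BS,Eckhoff} give more background, and Sober\'on~\cite{Sob} studies related questions about the dimension of the set of all Tverberg points.

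Here we make no general position assumption. Then about twice as many points are needed, even for $k=1$. Take the origin together with $r-1$ points on each of the $2d$ coordinate half-axes. Every open coordinate halfspace misses one of the $r$ parts, so the origin is the only possible common point. Tverberg showed that no larger example exists, and Roudneff~\cite{Rou1} later characterized the extremal sets.

\begin{theorem}[Tverberg~\cite{T68}]\label{thm:T68}
Every set of at least $2d(r-1)+2$ points in $\R^d$ is $(r,1)$-divisible.
\end{theorem}

For $k\ge2$, no number of points is sufficient, since they might all lie on a line. Tverberg suggested that it is enough to exclude flats that are more crowded than the example above.\footnote{We could not consult the text of~\cite{T68}, and give the wording and attribution of Theorem~\ref{thm:T68} and Conjecture~\ref{conj} from memory. None of our proofs relies on that paper.}

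\begin{conjecture}[Tverberg~\cite{T68}]\label{conj}
Let $r\ge2$ and $1\le k\le d$. Let $X$ be a set of at least $2d(r-1)+2$ points in $\R^d$ with at most $2q(r-1)+1$ points on every $q$-flat, $1\le q<k$. Then $X$ is $(r,k)$-divisible.
\end{conjecture}

We show that this is false. Identify $\R^4$ with $\mathbb C^2$, put $\omega=e^{2\pi i/3}$, and let
\[K=\{1,\omega,\omega^2\}\times\{1,\omega,\omega^2\}\]
be the vertex set of the product of two triangles.

\begin{theorem}\label{thm:ten}
The ten-point set $K\cup\{0\}\subset\R^4$ has at most $2q+1$ points on every $q$-flat with $q\le3$, but it is not $(2,4)$-divisible.
\end{theorem}

Our main result decides all cases of the conjecture with two parts. In particular, ten points are the fewest possible for a counterexample with $r=2$.

\begin{theorem}\label{thm:main}
Let $r=2$ and $1\le k\le d$. Then Conjecture~\ref{conj} holds if and only if $k\le3$.
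\end{theorem}

The essential case is that of the smallest sets to which the conjecture applies. Call $X\subset\R^d$ \emph{critical} if $|X|=2d+2$ and every nonempty proper subset $S$ of $X$ satisfies $|S|\le2\dim\aff S+1$. Let $f(d)$ be the largest $k$ such that all critical sets in $\R^d$ are $(2,k)$-divisible. The conjecture predicts $f(d)=d$. In fact, a constant fraction of the dimension can be lost.

\begin{theorem}\label{thm:critical}
\begin{enumerate}
\item[\rm(a)] $f(d)\le d-1$ for all $d\ge4$, and $f(9c-1)\le7c-1$ for all $c\ge1$.
\item[\rm(b)] $f(d)\ge\min\{d,3\}$ and $f(d)\ge(d+1)/3$ for all $d\ge1$.
\end{enumerate}
\end{theorem}

Part~(b) gives the positive half of Theorem~\ref{thm:main}. Given $X$ as in the conjecture, take an inclusion-minimal nonempty $X'\subseteq X$ with $|X'|\ge2\dim\aff X'+2$. This set is critical in its affine hull, which has dimension at least $k$ by the hypothesis on flats. If $k\le3$, then $X'$ is $(2,k)$-divisible, and so is $X$. Part~(a) gives the negative half for $d=k$, and we pass to $d>k$ in Section~\ref{sec:pad}.

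For an arbitrary number of parts, we prove the conclusion of the conjecture with the conjectured number of points, but with fewer points allowed on a flat.

\begin{theorem}\label{thm:allr}
Let $r\ge2$ and $1\le k\le d$. Let $X$ be a set of at least $2d(r-1)+2$ points in $\R^d$ with at most $(r-2)q+r+1$ points on every $q$-flat, $1\le q<k$. Then $X$ is $(r,k)$-divisible.
\end{theorem}

For $q=1$, this bound and Tverberg's both equal $2r-1$. Hence Theorem~\ref{thm:allr} contains Theorem~\ref{thm:T68} and proves Conjecture~\ref{conj} for $k=2$ and all $r$.

All proofs use the following language. A \emph{tuple} in $X$ is a sequence $(S_1,\dots,S_r)$ of disjoint subsets of $X$ such that the relative interiors of their convex hulls have a common point. Every such point is a \emph{center} of the tuple. The \emph{flat} of the tuple is $\bigcap_j\aff S_j$, its \emph{dimension} is the dimension of this flat, and the points of $X\setminus\bigcup_jS_j$ are \emph{unused}. For $r=2$ we speak of a \emph{Radon pair} $(P,N)$. Equivalently, $P$ and $N$ are the sets on which a nonzero affine dependence of $X$ is positive and negative, respectively.

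A set is $(r,k)$-divisible if and only if it contains a tuple of dimension at least $k$. Indeed, the centers of a tuple form a relatively open subset of its flat, and unused points can be added to any part. Conversely, given a partition, take a relative interior point $y$ of $C=\bigcap_j\conv X_j$. The smallest face of $\conv X_j$ containing $y$ contains $C$, and we let $S_j$ consist of the points of $X_j$ on that face.

The counterexamples rest on two properties of the set $K$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[\rm(i)] A linear subspace of dimension $m\in\{1,2,3\}$ contains at most $2m-1$ points of $K$. A flat that misses the origin contains at most $6$.
\item[\rm(ii)] If $P$ and $N$ are the sets on which some linear dependence of $K$ is positive and negative, respectively, then $\dim(\lin P\cap\lin N)\le3$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:ten} follows at once. Let $1\le q\le3$. By~(i), a $q$-flat through the origin contains at most $2q$ of the ten points. Any other $q$-flat contains at most $6$ of them, and for $q\le2$ at most $2q+1$, because it lies in a linear subspace of dimension $q+1$. Finally, an affine dependence of $K\cup\{0\}$ restricts to a linear dependence of $K$, so by~(ii) every Radon pair has dimension at most~$3$.

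Section~\ref{sec:neg} contains the constructions and Section~\ref{sec:pos} the positive results. In Section~\ref{sec:disc}, we ask how the conjecture could be repaired and describe what remains open.

\section{Proofs of Lemma~\ref{lem:K} and Theorem~\ref{thm:critical}(a)}\label{sec:neg}

\subsection{Proof of Lemma~\ref{lem:K}}

Arrange $K$ in a $3\times3$ array by setting
\[v_{ij}=(\omega^{i+j},\omega^{i-j}),\qquad i,j\in\mathbb Z_3.\]
Each point of $K$ occurs once, and every row and every column sums to zero. Therefore every matrix of the form
\begin{equation}\label{eq:dep}
x_{ij}=\alpha_i-\beta_j
\end{equation}
is a linear dependence of $K$. These matrices form a space of dimension $5$. Since $K$ spans $\R^4$, there are no other linear dependences.

(i) A flat that misses the origin cannot contain a whole row, so it contains at most $6$ points. Next, the values of a linear functional on $K$ form a matrix with zero row and column sums. If we view the cells of the array as the edges of the graph $K_{3,3}$, then such matrices with support in a given subgraph form the cycle space of that subgraph. Hence the points outside an $m$-dimensional subspace form a subgraph whose cycle space has dimension at least $4-m$. A subgraph of $K_{3,3}$ needs at least $4$, $6$ or $8$ edges for a cycle space of dimension $1$, $2$ or $3$, respectively. This leaves at most $5$, $3$ or $1$ points in the subspace.

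(ii) Write the dependence as in~\eqref{eq:dep}. A small perturbation of the six numbers $\alpha_i,\beta_j$ can only enlarge $P$ and $N$, so we may assume that they are distinct. Then $P\cup N=K$.

The largest of the six numbers belongs to a row or a column, and $x$ has constant sign along it. The same holds for the smallest number. The indicator vectors of these two rows or columns are linearly independent dependences of $K$, and each is supported within $P$ or within $N$. Writing $\rk$ for the dimension of the linear span, we get $\rk P+\rk N\le9-2=7$. Thus
\[\dim(\lin P\cap\lin N)=\rk P+\rk N-4\le3.\qquad\qed\]

\textbf{Remark.} Sums of ranks of this kind appear in Draisma's tropical lower bound for the dimension of a secant variety~\cite{Draisma}. From that point of view, (ii) is a combinatorial counterpart of the fact that a sum of two $3\times3$ matrices of rank one is singular.

\subsection{Proof of Theorem~\ref{thm:critical}(a)}\label{sec:glue}

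A \emph{block} of dimension $m\ge0$ is a set $B$ of $2m+1$ points with $\aff B=\R^m$ such that every nonempty proper subset $S\subset B$ satisfies
\[|S|\le2\rk S,\qquad\text{with strict inequality if }0\notin\aff S.\]
By Lemma~\ref{lem:K}(i), $K$ is a block. So are $M_0=\{0\}$ and, for $m\ge1$, the set
\[M_m=\{(t,t^2,\dots,t^m):t=1,\dots,2m+1\},\]
since any $m$ of its points are linearly independent and any $m+1$ are affinely independent. A block of positive dimension does not contain the origin.

Let $B_1,\dots,B_{2c}$ be blocks of dimensions $m_1,\dots,m_{2c}$, at most one of which is zero. Choose $o_1,\dots,o_{2c}\in\R^{c-1}$ such that any $c$ of them are affinely independent. In
\[\R^d=\R^{c-1}\oplus\R^{m_1}\oplus\dots\oplus\R^{m_{2c}},\]
consider the disjoint union $X=\bigcup_b(o_b+B_b)$. It has $\sum_b(2m_b+1)=2d+2$ points. For $S\subseteq X$, let $S_b$ denote the corresponding subset of $B_b$.

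\begin{lemma}\label{lem:glue}
The set $X$ is critical. If $t$ of the blocks are copies of $K$, then every Radon pair in $X$ has dimension at most $d-t$.
\end{lemma}

\begin{proof}
An affine dependence of $S\subseteq X$ consists of a linear dependence of each $S_b$, subject to the condition that their coefficient sums form an affine dependence of the points $o_b$. The $b$-th sum can be nonzero exactly when $0\in\aff S_b$. If this happens for $h$ indices $b$, then counting dimensions gives
\[\dim\aff S+1=\sum_b\rk S_b+\min\{c,h\}.\]
So for a nonempty proper subset $S$ we have to show that
\begin{equation}\label{eq:crit}
\sum_b\big(|S_b|-2\rk S_b\big)<2\min\{c,h\}.
\end{equation}
If $h=0$, then every nonempty $S_b$ contributes a negative term. Let $h\ge1$. A term equals $1$ if $S_b=B_b$, and is at most $0$ otherwise. The number of indices with $S_b=B_b$ is at most $h$ and at most $2c-1$. This proves~\eqref{eq:crit}.

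The flat of a Radon pair $(P,N)$ lies in $\R^{c-1}\oplus\bigoplus_b(\lin P_b\cap\lin N_b)$. By Lemma~\ref{lem:K}(ii), each copy of $K$ contributes at least $1$ to the codimension of this space.
\end{proof}

For $d\ge4$, we take $c=1$ and the blocks $K$ and $M_{d-4}$. The resulting set, which we call $X_d$, shows that $f(d)\le d-1$. Taking $2c$ copies of $K$ instead gives $d=9c-1$ and $f(d)\le d-2c=7c-1$. \qed

\subsection{Counterexamples with $d>k$}\label{sec:pad}

Let $d>k\ge4$, and add the points $\pm e_{k+1},\dots,\pm e_d$ to $X_k\subset\R^k$. We obtain $2d+2$ points in $\R^d$.

Consider a nonempty subset $S$ with $\dim\aff S<k$ that contains new points from exactly $a$ axes. If $S_0=S\cap X_k$ is nonempty, then it is a proper subset of $X_k$ and $\dim\aff S\ge\dim\aff S_0+a$. Hence $|S|\le|S_0|+2a\le2\dim\aff S+1$. If $S_0$ is empty, then either $S$ is affinely independent or $\dim\aff S=a$, and the same bound holds.

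In an affine dependence, $e_i$ and $-e_i$ have equal coefficients. So for every $i>k$, one side of a Radon pair lies in the hyperplane $x_i=0$, and the flat of the pair lies in $\R^k$. The dependence still restricts to a linear dependence of $K$, so this flat has dimension at most $k-1$ by Lemma~\ref{lem:K}(ii). This completes the negative half of Theorem~\ref{thm:main}.

\section{Proofs of Theorem~\ref{thm:allr} and Theorem~\ref{thm:critical}(b)}\label{sec:pos}

\subsection{Two operations on tuples}\label{sec:tools}

The first operation adds unused points with small coefficients.

\begin{lemma}\label{lem:add}
Let $(S_1,\dots,S_r)$ be a tuple with center $0$, and let $L_j=\lin S_j=\aff S_j$. Let $D_1,\dots,D_r$ be disjoint, possibly empty sets of unused points. Suppose that there are $u\in\R^d$ and numbers $\lambda_p>0$ with
\[\sum_{p\in D_j}\lambda_p\,p\in u+L_j\qquad\text{for all }j.\]
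Then $(S_1\cup D_1,\dots,S_r\cup D_r)$ is a tuple, with center $\varepsilon u$ for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Write $u=\sum_{p\in D_j}\lambda_pp+v_j$ with $v_j\in L_j$, and put $\Lambda_j=\sum_{p\in D_j}\lambda_p$. Then
\[\varepsilon u=\sum_{p\in D_j}\varepsilon\lambda_p\,p+(1-\varepsilon\Lambda_j)\,\frac{\varepsilon v_j}{1-\varepsilon\Lambda_j}.\]
For small $\varepsilon$, the last fraction is a relative interior point of $\conv S_j$. So $\varepsilon u$ is a convex combination of $S_j\cup D_j$ with all coefficients positive.
\end{proof}

In the rest of this section, $X$ has at least $2d(r-1)+2$ points, so it contains a tuple by~\cite{T66}. We fix a tuple of the largest possible dimension $q$, denote its flat by $V$, and put $Y=X\cap V$.

A point $y\in V$ is \emph{generic} if, for every $S\subseteq X$, the condition $y\in\aff S$ implies $V\subseteq\aff S$. The generic points are dense in $V$. A \emph{frame} at a generic point $y$ is a tuple of affinely independent sets with center $y$. The flat of a frame contains $V$, and so it equals $V$ by the maximality of $q$. Frames exist: choose a generic center $y$ of the fixed tuple, and replace each set by a minimal subset whose convex hull contains $y$.

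The second operation brings an unused point of $V$ into a frame and keeps the center fixed.

\begin{lemma}\label{lem:exch}
Let $(\Delta_1,\dots,\Delta_r)$ be a frame at $y$, and let $z\in Y$ be unused. For any $j$, we can replace $\Delta_j$ by a subset of $\Delta_j\cup\{z\}$ containing $z$ so that the result is a frame at $y$.
\end{lemma}

\begin{proof}
If $z=y$, take $\{z\}$. Otherwise, since $z\in V\subseteq\aff\Delta_j$, the ray from $z$ through $y$ leaves $\conv\Delta_j$ through a proper face $\conv F$, where $F\subset\Delta_j$. Take a minimal subset of $F\cup\{z\}$ whose convex hull contains $y$. It contains $z$, because $y\notin\conv F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:allr}}

Suppose that $q<k$. Choose a frame $(\Delta_1,\dots,\Delta_r)$ at a generic point $y$ with as many sets meeting $Y$ as possible, and put $i_j=|\Delta_j\cap Y|\le q+1$. By Lemma~\ref{lem:exch}, either all $i_j$ are positive or the frame uses all of $Y$. We take $y$ as the origin.

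\begin{claim}\label{cl:count}
$\displaystyle|X\setminus V|\le2(r-1)(d-q)+\sum_j\max\{q-i_j,0\}$.
\end{claim}

\begin{proof}
Among the tuples $(S_1,\dots,S_r)$ with $S_j\supseteq\Delta_j$ for all $j$, choose one that maximizes the sum of the dimensions $\ell_j=\dim\aff S_j$ and, subject to this, uses the fewest points. Its flat is $V$. If $y'$ is one of its centers, then $y'\in V$, so $-\varepsilon y'\in\conv\Delta_j$ for all $j$ and all small $\varepsilon>0$. Hence $0$ is a center too. In other words, $S_j$ positively spans $L_j=\lin S_j$.

We first count the used points outside $V$. Let $\delta_j=\dim\aff\Delta_j\ge q$. By a theorem of Steinitz~\cite{Steinitz}, a set that positively spans $\R^m$ has a subset of at most $2m$ elements that does the same. We apply this in $L_j/\lin\Delta_j$. Since $\Delta_j$ positively spans $\lin\Delta_j$, the minimality of $S_j$ gives $|S_j\setminus\Delta_j|\le2(\ell_j-\delta_j)$. If $\delta_j=q$, then $\Delta_j\subset V$. Otherwise,
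\[|\Delta_j\setminus V|=\delta_j+1-i_j\le2(\delta_j-q)+q-i_j.\]
In both cases,
\begin{equation}\label{eq:used}
|S_j\setminus V|\le2(\ell_j-q)+\max\{q-i_j,0\}.
\end{equation}

For the unused points, we adapt the device of Sarkaria~\cite{Sarkaria} and B\'ar\'any and Onn~\cite{BO}. Let $E$ be the quotient of $\bigoplus_j\R^d/L_j$ by the image of the diagonal map from $\R^d$. This map has kernel $V$, so
\[e:=\dim E=(r-1)(d-q)-\sum_j(\ell_j-q).\]
Let $p^{(j)}\in E$ be the class of $p$ placed in the $j$-th summand. Then $\sum_jp^{(j)}=0$, and $p^{(j)}=0$ whenever $p\in L_j$. So for $p\notin V$, the set $\{p^{(j)}:p\notin L_j\}$ is nonempty and has $0$ in its convex hull.

Suppose that $e+1$ unused points lie outside $V$. By the colorful Carath\'eodory theorem~\cite{Barany}, any $e+1$ sets in $\R^e$ with $0$ in their convex hulls have a transversal with $0$ in its convex hull. Thus $\sum_p\lambda_p\,p^{(j(p))}=0$ for some indices $j(p)$ with $p\notin L_{j(p)}$ and some $\lambda_p\ge0$, not all zero. This is the hypothesis of Lemma~\ref{lem:add} for $D_j=\{p:j(p)=j,\ \lambda_p>0\}$. The new tuple has a larger value of $\sum_j\ell_j$, a contradiction.

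So at most $e$ unused points lie outside $V$. Adding~\eqref{eq:used} over all $j$ proves the claim, because $e+2\sum_j(\ell_j-q)=2(r-1)(d-q)-e$ and $e\ge0$.
\end{proof}

To contradict $|X|\ge2d(r-1)+2$, it remains to check that
\begin{equation}\label{eq:final}
|Y|+\sum_j\max\{q-i_j,0\}\le2q(r-1)+1.
\end{equation}
For $q=0$ this is clear, so let $q\ge1$. If all $i_j$ are positive, then the left side is at most
\[(r-2)q+r+1+r(q-1)=2q(r-1)+1.\]
Otherwise some $i_j$ is zero and $|Y|=\sum_ji_j$. The left side is then $\sum_j\max\{q,i_j\}\le rq+r-1$, and~\eqref{eq:final} follows from $(r-2)(q-1)\ge0$. \qed

\subsection{Proof of Theorem~\ref{thm:critical}(b)}

Now let $r=2$, let $X$ be critical, and keep the notation $q$, $V$, $Y$.

\begin{lemma}\label{lem:max}
Every Radon pair $(P,N)$ of dimension $q$ satisfies $\aff(P\cup N)=\R^d$, and its flat contains all unused points.
\end{lemma}

\begin{proof}
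Take a center as the origin, and let $F=\lin P+\lin N$. Suppose that $F$ has codimension $c\ge1$. As $X$ is critical, at least $2c+1$ points lie outside $F$. Some linear functional vanishing on $F$ is therefore positive on $c+1$ of them. These points are linearly dependent modulo $F$, and the dependence has coefficients of both signs. So there are disjoint sets $D_1,D_2$ of unused points and $\lambda_p>0$ with
\[\sum_{p\in D_1}\lambda_pp\equiv\sum_{p\in D_2}\lambda_pp\not\equiv0\pmod F.\]
The difference of the two sums lies in $\lin P+\lin N$, so the hypothesis of Lemma~\ref{lem:add} holds for some $u\notin F$. The flat of the new pair contains both the old flat and $u$, which contradicts the maximality of $q$.

Next, let $p$ be unused with, say, $p\notin\lin N$. Write $p=u+v$ with $u\in\lin P$ and $v\in\lin N$. Then $u\notin\lin N$, and Lemma~\ref{lem:add} shows that $(P,N\cup\{p\})$ is a Radon pair of larger dimension.
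\end{proof}

There is nothing to prove if $q=d$, so assume $q<d$. By Lemma~\ref{lem:max}, every frame $(P,N)$ has $|P|+|N|=d+q+2$ and leaves exactly $d-q\ge1$ points unused, all of them in $Y$. Consequently,
\begin{equation}\label{eq:swap}
\text{an exchange as in Lemma~\ref{lem:exch} removes exactly one point, and this point lies in $Y$.}
\end{equation}
In particular, both $P$ and $N$ meet $Y$. Hence
\[d-q+2\le|Y|\le2q+1,\]
which proves $f(d)\ge(d+1)/3$. For $d\le2$, Theorem~\ref{thm:allr} gives $f(d)=d$. So it only remains to rule out $q=2$ with $d\in\{3,4,5\}$. In these cases $V$ is a plane, $|Y|\le5$, and no four points of $Y$ are collinear. We fix a frame $(P,N)$ at a generic point $y$.

\medskip
\textbf{The cases $d=4$ and $d=5$.} At least two points of $Y$ are unused, so one side of the frame contains exactly one point of $Y$. Say this side is $P$, and put $P_0=P\setminus Y$ and $\sigma=V\cap\conv P_0$. For $w\in Y$, let
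\[T(w)=V\cap\conv(P_0\cup\{w\})=\conv(\sigma\cup\{w\}).\]
The set $V\cap\conv P$ is two-dimensional, and $\aff P_0$ does not contain $V$. Therefore $\sigma$ is a segment whose line misses $y$. Let $H$ be the closed halfplane of $V$ that is bounded by this line and contains $y$.

For every frame at $y$ of the form $(P_0\cup\{w\},N')$ with $w\in Y$, call the set $W=Y\setminus N'$ \emph{admissible}. It consists of $w$ and the unused points, so $|W|=d-1\ge3$. By~\eqref{eq:swap}, $(P_0\cup\{w'\},N')$ is a frame at $y$ for every $w'\in W$. In particular, $T(w')$ is a triangle with $y$ in its interior, and $W\subset H$. Here and below, interiors are taken in $V$.

\begin{claim}\label{cl:nest}
If $W$ is not collinear, then $H\cap\conv N'\subseteq T(w)$ for all $w\in W$.
\end{claim}

\begin{proof}
Let $M=H\cap\conv N'$ and $w,w'\in W$. The pair $(P_0\cup\{w\},N')$ is a frame at every generic interior point $y'$ of the polygon $M\cap T(w)$. When we bring $w'$ into its first set, the point removed must be $w$, by~\eqref{eq:swap}. So $y'\in T(w')$. By density and symmetry, $M\cap T(w)=M\cap T(w')$.

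If $M\not\subseteq T(w)$, then a side of $T(w)$ meets the interior of $M$ in a segment. This segment lies on a side of $T(w')$ for every $w'\in W$, and that side is not $\sigma$. So the line through the segment contains $W$.
\end{proof}

Let $W=Y\setminus N'$ be admissible, and let $w\in W$. Complete $P_0$ with another point of $W$, and bring $w$ into $N'$. This gives $N''=(N'\cup\{w\})\setminus\{w'\}$ for some $w'\in Y\cap N'$, and an admissible set $W'=(W\cup\{w'\})\setminus\{w\}$, which we call a \emph{neighbor} of $W$.

Every admissible set has at least three distinct neighbors, whereas $Y$ has at most two collinear subsets of size at least $3$. So we can choose $W$ and $W'$ as above such that neither is collinear. Claim~\ref{cl:nest}, applied to $N'$ and to $N''$, gives $w'\in T(w)$ and $w\in T(w')$. The two triangles have the same base, so $w=w'$, a contradiction.

\medskip
\textbf{The case $d=3$.} Now $|P|+|N|=7$, so we may assume that $N$ is a triangle in $V$ and $P$ is a tetrahedron. Then $|Y|=5$, and the other three points of $X$ belong to $P$. They span a plane $G$, which contains at most two points of $Y$ since $X$ is critical. Name them $p,p',w$ so that $p$ and $p'$ lie on the same side of $V$.

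Call $Y$ a \emph{cross} if it consists of the vertices of a convex quadrilateral and the intersection point of its diagonals.

\begin{claim}\label{cl:five}
If $Y$ is not a cross, then it has a partition into a Radon pair $(S,T)$ such that $|S|=2$, $\aff T=V$ and $S\not\subset G$.
\end{claim}

\begin{proof}
Suppose first that no three points of $Y$ are collinear, and pick $z\in Y\setminus G$. If one of the other four points lies inside the triangle of the remaining three, let $S$ consist of that point and $z$. Otherwise the four points form a convex quadrilateral, and we let $S$ be a diagonal not contained in $G$.

Now let $a,b,c\in Y$ lie on a line in this order, and let $z,z'$ be the other two points. The line is not contained in $G$. If $z$ and $z'$ lie on the same side of it, then both $S=\{b,z\}$ and $S=\{b,z'\}$ give Radon pairs, and one of these two sets is not contained in $G$. Otherwise, the segment $zz'$ meets the line in a point $x$, and $x\ne b$ because $Y$ is not a cross. By symmetry, $b$ lies between $x$ and $c$. Then $b$ is interior to the triangle $czz'$, and we take $S=\{a,b\}$.
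\end{proof}

For such $S$ and $T$, Lemma~\ref{lem:add} shows that $(S\cup\{p\},T\cup\{p'\})$ and $(S\cup\{p'\},T\cup\{p\})$ are Radon pairs. Their flats are the planes $\aff(S\cup\{p\})$ and $\aff(S\cup\{p'\})$, and both contain $w$ by Lemma~\ref{lem:max}. Since $w\notin V$, both planes equal $\aff(S\cup\{w\})$. This plane contains $p$, $p'$ and $w$, so it is $G$, contradicting $S\not\subset G$.

Finally, let $Y=\{0,a,a',b,b'\}$ be a cross with diagonals $aa'$ and $bb'$. The origin lies on at most one of the lines $pw$ and $p'w$, so we may assume that $\lin\{p,w\}$ is a plane. This plane contains at most one diagonal, so we may also assume that it contains neither $b$ nor $b'$.

Let $A=\lin\{a\}$. The plane $\lin\{a,p'\}$ cannot contain both $p$ and $w$, since it would then contain six points of $X$. Hence, for a suitable small $\beta>0$,
\[p+\beta w\equiv\gamma p'+\tau b\pmod A\qquad\text{with }\gamma>0,\ \tau\ne0.\]
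Exchanging $b$ and $b'$ if necessary, we have $\tau>0$. For small $\eta>0$, the vector $u=p+\beta w+\eta b'$ is still congruent modulo $A$ to a positive combination of $p'$ and $b$. By Lemma~\ref{lem:add}, applied to $(\{0\},\{a,a'\})$, the sets
\[\{0,p,w,b'\}\qquad\text{and}\qquad\{a,a',p',b\}\]
form a Radon pair. Both are affinely independent, so this pair has dimension $3$, contradicting $q=2$. \qed

\section{Discussion}\label{sec:disc}

\subsection{Repairing the conjecture for two parts}

One might hope to save Conjecture~\ref{conj} by asking for a few more points. For $\alpha>0$ and $\beta\ge1$, let $C(\alpha,\beta)$ be the following statement: for all $1\le k\le d$, every set of more than $\alpha d+\beta$ points in $\R^d$ with at most $\alpha q+\beta$ points on every $q$-flat, $q<k$, is $(2,k)$-divisible. The conjecture for $r=2$ is $C(2,1)$. It turns out that the coefficient $2$ itself has to change.

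\begin{proposition}\label{prop:slope}
$C(3,2)$ is true. If $\alpha<9/4$, then $C(\alpha,\beta)$ is false for every $\beta\ge1$.
\end{proposition}

\begin{proof}
For the first statement, take a minimal nonempty subset $X'$ with $|X'|\ge3(\dim\aff X'+1)$. Its affine hull has dimension at least $k$. By Edmonds' theorem~\cite{Edmonds}, a matroid in which every set has size at most three times its rank is a union of three independent sets. So $X'$ splits into three affine bases of $\aff X'$. Assign the coefficient $1$ to the first basis and $-1$ to the second, and use the third to complete this to an affine dependence. The flat of the resulting Radon pair is $\aff X'$.

For the second statement, place $t$ copies of $K$ in complementary subspaces of $\R^{4t}$, where $9t>4t\alpha+\beta$. Let $k\ge1$ be the least dimension of a flat $F$ containing more than $\alpha k+\beta$ of these points. If $C(\alpha,\beta)$ were true, applying it in $F$ would give a Radon pair with $\aff P=\aff N=F$. Then, within each copy of $K$, the points of $P$ and those of $N$ span the same subspace. For some copy, this subspace has dimension $m\ge1$, and so it contains at least $2m$ points. This contradicts Lemma~\ref{lem:K}(i) if $m\le3$, and Lemma~\ref{lem:K}(ii) if $m=4$.
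\end{proof}

We do not know where the right coefficient lies between $9/4$ and $3$. Similarly, Theorem~\ref{thm:critical} only shows that $\liminf_{d\to\infty}f(d)/d$ lies between $1/3$ and $7/9$.

\subsection{Three or more parts}

All of our counterexamples have $r=2$, and we have not decided the cases of Conjecture~\ref{conj} in which both $r\ge3$ and $k\ge3$. The answer there may well be different. For $r=2$ and $k=d$, the $2d+2$ points are exactly enough for two simplices, whereas for $r\ge3$ there are $(r-2)(d-1)$ points to spare. By Theorem~\ref{thm:allr}, a counterexample would have to contain more than $(r-2)q+r+1$ points on some $q$-flat with $2\le q<k$.

\begin{thebibliography}{99}

\bibitem{Barany} I.~B\'ar\'any. A generalization of Carath\'eodory's theorem. \emph{Discrete Math.} 40 (1982), 141--152.

\bibitem{BO} I.~B\'ar\'any and S.~Onn. Colourful linear programming and its relatives. \emph{Math. Oper. Res.} 22 (1997), 550--567.

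\bibitem{BS} I.~B\'ar\'any and P.~Sober\'on. Tverberg's theorem is 50 years old: a survey. \emph{Bull. Amer. Math. Soc.} 55 (2018), 459--492.

\bibitem{Draisma} J.~Draisma. A tropical approach to secant dimensions. \emph{J. Pure Appl. Algebra} 212 (2008), 349--363.

\bibitem{Eckhoff} J.~Eckhoff. Helly, Radon, and Carath\'eodory type theorems. In \emph{Handbook of Convex Geometry}, North-Holland, 1993, 389--448.

\bibitem{Edmonds} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards Sect. B} 69B (1965), 67--72.

\bibitem{Radon} J.~Radon. Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten. \emph{Math. Ann.} 83 (1921), 113--115.

\bibitem{Reay} J.~R. Reay. An extension of Radon's theorem. \emph{Illinois J. Math.} 12 (1968), 184--189.

\bibitem{Rou1} J.-P. Roudneff. Partitions of points into simplices with $k$-dimensional intersection. Part~I: The conic Tverberg's theorem. \emph{European J. Combin.} 22 (2001), 733--743.

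\bibitem{Rou2} J.-P. Roudneff. Partitions of points into simplices with $k$-dimensional intersection. Part~II: Proof of Reay's conjecture in dimensions 4 and 5. \emph{European J. Combin.} 22 (2001), 745--765.

\bibitem{Sarkaria} K.~S. Sarkaria. Tverberg's theorem via number fields. \emph{Israel J. Math.} 79 (1992), 317--320.

\bibitem{Sob} P.~Sober\'on. Tverberg cores and Kalai's cascade conjecture. arXiv:2605.21305, 2026.

\bibitem{Steinitz} E.~Steinitz. Bedingt konvergente Reihen und konvexe Systeme (Schlu\ss). \emph{J. Reine Angew. Math.} 146 (1916), 1--52.

\bibitem{T66} H.~Tverberg. A generalization of Radon's theorem. \emph{J. London Math. Soc.} 41 (1966), 123--128.

\bibitem{T68} H.~Tverberg. A further generalization of Radon's theorem. \emph{J. London Math. Soc.} 43 (1968), 352--354.

\end{thebibliography}

\end{document}
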